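# Flatness over PI coideal subalgebras by counting dimensions

Claude

*Autonomous unpublished manuscript*

## Introduction

A right coideal subalgebra of a Hopf algebra plays the part of the algebra of functions on a homogeneous space, and flatness over it corresponds to flatness of an orbit map. This property holds for all right coideal subalgebras when the Hopf algebra is commutative [6] or finite dimensional [12]. In general flatness can fail [16], and so can faithful flatness over Hopf subalgebras [9].

All algebras are taken over a field $k$. An algebra is *residually finite dimensional* if each nonzero element survives in some finite-dimensional factor algebra. The terms "Artinian" and "classical quotient ring" are used in the two-sided sense. The purpose of this paper is to give a short proof of the main result of Skryabin's paper [15].

**Theorem 0.1** ([15, Th. 4.1]). *Suppose that a Hopf algebra $H$ is residually finite dimensional and has an Artinian classical quotient ring. Let $A\subset H$ be a right coideal subalgebra satisfying a polynomial identity. Then:*

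(i) *$A$ has an Artinian classical quotient ring,*

(ii) *$H$ is flat over $A$ on both sides,*

(iii) *$H$ is faithfully flat over $A$ on both sides when $A$ is a Hopf subalgebra.*

**Corollary 0.2** ([15, Th. 0.1]). *Assertions* (ii) *and* (iii) *hold for every PI right coideal subalgebra $A$ of a residually finite-dimensional Noetherian Hopf algebra $H$.*

The proof in [15] starts with (i). It builds a symmetric quotient ring from two Gabriel topologies, shows that this ring is semiprimary, and identifies it with the Ore localization. This requires the structure theory of PI algebras and results on simple module algebras over the dual Hopf algebra. Flatness is then deduced from a theorem in [13]. We know of no other proof, and the recent application in [5, Cor. 3.3] rests on this one.

We proceed in the opposite order and need none of that machinery. The polynomial identity enters only through growth. For a subspace $X$ of an algebra, denote by $X_m$ the span of all products of $m$ elements of $X$. We say that the algebra has *subexponential growth* if $(\dim X_m)^{1/m}\to1$ for each finite-dimensional subspace $X$ containing $1$. The algebra need not be finitely generated. Our argument gives the following stronger statement.

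**Theorem 0.3.** *Let $H$ be a residually finite-dimensional Hopf algebra with bijective antipode, and let $A$ be a right coideal subalgebra of subexponential growth. Then:*

(a) *$H$ is flat over $A$ on both sides,*

(b) *$H$ is faithfully flat over $A$ on both sides when $A$ is a Hopf subalgebra,*

(c) *if $H$ has an Artinian classical quotient ring, then so does $A$.*

Apart from basic facts about rings and Hopf algebras [7], [8], the proof of Theorem 0.1 uses three published results.

(R1) A finitely generated PI algebra has finite Gelfand–Kirillov dimension [8, Th. 6.3.25].

(R2) A Hopf algebra with an Artinian classical quotient ring has bijective antipode [11, Th. A].

(R3) In a ring with the ascending chain condition on left and right annihilators every nil subring is nilpotent [4, Th. 1].

The main tool is Proposition 1.3, a lower bound for ranks of matrices acting in tensor powers of a finite-dimensional module. In section 2 we compare this bound with the growth of $A$ and obtain (a) and (b). In section 3 the same bound yields (c). Section 4 derives Theorem 0.1 and Corollary 0.2.

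Several ingredients have predecessors. Measuring rank by means of almost invariant subspaces is a standard method for amenable algebras; see Elek [3], and Bartholdi [1] for amenability of Hopf algebras. Proposition 1.3 was suggested by averaging inequalities of Shearer's type [2]. Tensoring with $H$ to pass from a generic statement to flatness is an idea from [6], [13], [14], and the step from (a) to (b) is due to Masuoka and Wigner [6, Th. 2.1]. Lemma 3.2 is a variant, with a similar proof, of an estimate of Zhao and Zhou [18, Th. 3.2], who trace it back to Koppinen. Lemma 3.4 follows the pattern of Goldie's theorem, and its combination of a minimal annihilator with (R3) also appears in [15, Lemma 2.6].

## 1. Ranks in tensor products of modules

In sections 1–3 we assume that $H$ and $A$ satisfy the hypotheses of Theorem 0.3. The pair $H^{\rm op}$, $A^{\rm op}$ satisfies them too, so each result has a counterpart with left and right interchanged. We write $\Delta$, $\varepsilon$, $S$ for the comultiplication, counit and antipode. A *right coideal* is a subspace $W\subset H$ with $\Delta(W)\subset W\otimes H$. Residual finite dimensionality will be used in the following form: each finite-dimensional subspace of $H$ has zero intersection with some ideal of finite codimension.

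For a vector space $V$, the symbol $V^n$ stands for the space of columns of height $n$ with entries in $V$. Given a subspace $K\subset H^n$ and a left $H$-module $M$, denote by $KM\subset M^n$ the span of the columns $xm$ with $x\in K$ and $m\in M$. The same notation is used over $A$.

If $M$ is a left $A$-module and $U$ a left $H$-module, then $A$ acts on $M\otimes U$ through $\Delta$. Tensor products of two $H$-modules are $H$-modules in the same way.

**Lemma 1.1.** *Let $U$ and $M$ be left $H$-modules, and let $W$ be a right coideal.*

(i) *The transformation $x\otimes u\mapsto\sum x_{(1)}\otimes x_{(2)}u$ of $W\otimes U$ is bijective. In particular, $A\otimes U$ is a free $A$-module and $H\otimes U$ is a free $H$-module.*

(ii) *If $\{m_j\}$ is a basis of $M$ over $k$, then $\{m_j\otimes1\}$ is a basis of $M\otimes H$ over $H$.*

(iii) *If $W\ne0$, then $WH=H$.*

*Proof.* The inverse of the map in (i) is $x\otimes u\mapsto\sum x_{(1)}\otimes S(x_{(2)})u$. For $W=A$ or $W=H$ the map takes left multiplication on the first tensorand to the action through $\Delta$, which gives the freeness.

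Assertion (ii) says that the map $m\otimes h\mapsto\sum h_{(1)}m\otimes h_{(2)}$ is bijective. Its inverse is $m\otimes h\mapsto\sum S^{-1}(h_{(1)})m\otimes h_{(2)}$.

If $W\neq0$, the identity $x=\sum\varepsilon(x_{(1)})x_{(2)}$ shows that $\varepsilon(W)\ne0$. Since $\varepsilon(x)1=\sum x_{(1)}S(x_{(2)})\in WH$ for all $x\in W$, we get (iii). $\square$

**Lemma 1.2.** *For each finite subset $F\subset A$ and each $\delta>0$ there are finite-dimensional right coideals $0\ne W\subset W'\subset A$ such that*
$$FW\subset W',\qquad WF\subset W',\qquad \dim W'\le(1+\delta)\dim W .$$

*Proof.* Choose a finite-dimensional right coideal $X\subset A$ containing $F$ and $1$. The spaces $X_m$ form an ascending chain of right coideals. Since the growth is subexponential, $\dim X_{m+1}\le(1+\delta)\dim X_m$ for some $m$. Take $W=X_m$ and $W'=X_{m+1}$. $\square$

Let $R$ be an algebra, and denote by $\ell$ the length of right $R$-modules. In the next proposition a *bimodule* means an $(H,R)$-bimodule on which $k$ acts centrally and which has finite length over $R$. If $M$ is a bimodule and $U$ a finite-dimensional left $H$-module, then $M\otimes U$ is a bimodule, with $R$ acting on the first tensorand. Its length is $\ell(M)\dim U$.

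**Proposition 1.3.** *Let $N$ be a bimodule, $W$ a nonzero finite-dimensional right coideal of $H$, and $0<\theta<1$. There is a nonzero finite-dimensional left $H$-module $V$ such that the bimodule $M=N\otimes V$ satisfies*
$$\ell(KM)\ \ge\ \theta\,\frac{\dim K}{\dim W}\,\ell(M)$$
*for all $n$ and all subspaces $K\subset W^n$.*

*Proof.* Put $w=\dim W$. For $0\le\tau\le1$ call a bimodule $M$ *$\tau$-good* if the displayed inequality, with $\tau$ in place of $\theta$, holds for all $n$ and all $K\subset W^n$. Every bimodule is $0$-good.

For a subspace $K\subset W^n$ let $K'\subset W$ and $K''\subset W^{n-1}$ be the image and the kernel of the projection of $K$ to the last coordinate. The corresponding projection of $KM$ has image $K'M$, and its kernel contains $K''M$. Thus
$$\dim K=\dim K'+\dim K'',\qquad \ell(KM)\ge\ell(K'M)+\ell(K''M).\tag{1.1}$$
By induction on $n$, goodness therefore needs to be checked only for $n=1$.

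Choose a finite-dimensional subspace $C\subset H$ with $\Delta(W)\subset W\otimes C$, and an ideal $I$ of finite codimension with $I\cap C=0$. Let $U=(H/I)^*\subset H^*$, regarded as a left $H$-module by the rule $(hu)(g)=u(gh)$, and put $d=\dim U$. The restriction map $U\to C^*$ is surjective. The linear function $f(u)=u(1)$ on $U$ satisfies $f(hu)=u(h)$, so it is nonzero. Identify $U$ with $k^d$ in such a way that $f$ is the last coordinate.

**Claim.** *If $M$ is $\tau$-good, then $M\otimes U$ is $\tau'$-good, where $\tau'=\tau+(1-\tau)/d$.*

Let $0\ne K\subset W$, and let $L\subset W\otimes U=W^d$ be the span of the elements
$$\sum x_{(1)}\otimes x_{(2)}u,\qquad x\in K,\ u\in U.$$
Then $\dim L=d\dim K$ by Lemma 1.1(i). Under the identification $M\otimes U=M^d$ we have $K(M\otimes U)=LM$.

The projection $L'$ of $L$ to the last coordinate is spanned by the elements $\sum u(x_{(2)})\,x_{(1)}$. Since $U$ maps onto $C^*$, the space $L'$ is the right coideal generated by $K$. Hence $L'M=M$ by Lemma 1.1(iii). The kernel $L''$ of this projection has dimension at least $d\dim K-w$.

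Put $\kappa=(\dim K)/w$, so that $\kappa\le1$. Applying (1.1) to $L$ and the goodness of $M$ to $L''$, we obtain
$$
\begin{aligned}
\ell\bigl(K(M\otimes U)\bigr)&\ge\ell(M)+\tau(d\kappa-1)\,\ell(M)\\
&\ge(1-\tau+\tau d)\,\kappa\,\ell(M)=\tau'\kappa\,\ell(M\otimes U).
\end{aligned}
$$
This proves the Claim.

Since $1-\tau'=(1-\tau)(1-1/d)$, the bimodule $N\otimes U^{\otimes t}$ is $\bigl(1-(1-1/d)^t\bigr)$-good for each $t\ge1$. So we may take $V=U^{\otimes t}$ with $t$ large. $\square$

## 2. Flatness and faithful flatness

For a $p\times q$ matrix $b$ with entries in $A$ and a left $A$-module $M$, let $b_M:M^q\to M^p$ be multiplication by $b$. If $Z=\operatorname{Ker}b_A$, then $ZM\subset\operatorname{Ker}b_M$. We show that the difference between these two spaces is small for a suitable $H$-module $M$, whereas a failure of flatness would make it large for all $M$.

**Lemma 2.1.** *Let $b$ be a $p\times q$ matrix over $A$, and put $Z=\operatorname{Ker}b_A$. There is a finite-dimensional left $H$-module $M$ such that*
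$$\dim\operatorname{Ker}b_M<\dim ZM+\dim M .$$

*Proof.* Choose $\delta>0$ and $0<\theta<1$ with $\theta q/(1+\delta)>q-1$. Let $W\subset W'$ be given by Lemma 1.2 for the set of entries of $b$. The subspaces
$$K_1=Z\cap W^q\subset (W')^q,\qquad K_2=bW^q\subset(W')^p$$
satisfy $\dim K_1+\dim K_2=q\dim W$.

Apply Proposition 1.3 to $W'$, with $R=k$ and the trivial module $N=k$. It provides a nonzero finite-dimensional $H$-module $M$. Since $K_1M\subset ZM$ and $K_2M\subset bM^q$, we have
$$\dim ZM+\dim bM^q\ \ge\ \theta\,\frac{q\dim W}{\dim W'}\,\dim M\ >\ (q-1)\dim M .$$
It remains to substitute $\dim bM^q=q\dim M-\dim\operatorname{Ker}b_M$. $\square$

**Theorem 2.2.** *The Hopf algebra $H$ is flat as a left and as a right $A$-module.*

*Proof.* By symmetry it suffices to treat the left module. Let $a=(a_1,\dots,a_n)$ be a row with entries in $A$, and put $K=\{y\in A^n\mid ay=0\}$. By the equational criterion of flatness we must show that each column $x\in H^n$ with $ax=0$ lies in $KH$. Suppose that $ax=0$ but $x\notin KH$.

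Choose nonzero finite-dimensional subspaces $C,C'\subset H$ such that
$$\Delta(x_i)\in H\otimes C,\qquad\Delta(a_i)(1\otimes C)\subset A\otimes C'\qquad(i=1,\dots,n).$$
For any left $A$-module $M$, multiplication by the row $a$ on $(M\otimes H)^n$ restricts to a map
$$(M\otimes C)^n\longrightarrow M\otimes C'.$$
Once bases of $C$ and $C'$ are fixed, this map is $b_M$ for a matrix $b$ over $A$ which does not depend on $M$. Let $Z$ and $M$ be as in Lemma 2.1 for this matrix. Thus $Z\subset(A\otimes C)^n$ and $ZM\subset\operatorname{Ker}b_M\subset(M\otimes C)^n$.

The $A$-module $A\otimes H$ is free by Lemma 1.1(i). So the kernel of $a$ on $(A\otimes H)^n$ is $K(A\otimes H)$, and this space contains $Z$. For each $m\in M$ the map
$$A\otimes H\to M\otimes H,\qquad c\otimes h\mapsto cm\otimes h,$$
is $A$-linear. Applied entrywise, it sends $z\in Z$ to $zm$. Hence
$$ZM\subset K(M\otimes H).\tag{2.1}$$

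Now let $\{m_j\}$ be a basis of $M$, and put $e_j=m_j\otimes1$. By Lemma 1.1(ii),
$$(M\otimes H)^n=\bigoplus_jH^ne_j,\qquad K(M\otimes H)=\bigoplus_j(KH)e_j .$$
Since $x\notin KH$, the columns $xe_j$ are linearly independent modulo $K(M\otimes H)$. By (2.1) they are independent modulo $ZM$. They lie in $(M\otimes C)^n$ by the choice of $C$, and they are annihilated by $a$. Therefore
$$\dim\operatorname{Ker}b_M\ge\dim ZM+\dim M,$$
which contradicts the choice of $M$. $\square$

The next step is known [6, Th. 2.1]. We include a direct argument.

**Proposition 2.3.** *If $A$ is a Hopf subalgebra, then $H$ is faithfully flat as a left and as a right $A$-module.*

*Proof.* Let $V$ be a right $A$-module with $V\otimes_AH=0$. Make $T=V\otimes H$ into a right $A$-module by the rule
$$(v\otimes h)a=\sum va_{(1)}\otimes S(a_{(2)})h .$$
The linear map
$$\psi:V\otimes H\otimes H\to T\otimes_AH,\qquad v\otimes g\otimes h\mapsto\sum(v\otimes g_{(2)}h)\otimes g_{(1)},$$
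is surjective by Lemma 1.1(i). For $a\in A$ we have
$$\psi(v\otimes ag\otimes h)=\sum\bigl(va_{(1)}\otimes S(a_{(2)})a_{(3)}g_{(2)}h\bigr)\otimes g_{(1)}=\psi(va\otimes g\otimes h).$$
So $\psi$ factors through $(V\otimes_AH)\otimes H$, and therefore $T\otimes_AH=0$.

Suppose that $0\ne v\in V$. If $(v\otimes1)a=0$, then $\sum va_{(1)}\otimes a_{(2)}=0$ in $V\otimes A$, because $S$ is injective. Applying the map $v'\otimes c\mapsto\sum v'S(c_{(1)})\otimes c_{(2)}$, we get $v\otimes a=0$, that is, $a=0$. Thus $A$ embeds in $T$ as a right module. By flatness $H$ embeds in $T\otimes_AH=0$, which is absurd. Hence $V=0$.

The other side follows by reversing both the multiplication and the comultiplication in $H$ and $A$. $\square$

## 3. The classical quotient ring

In this section we assume in addition that $H$ has an Artinian classical quotient ring $Q$. We write $\operatorname{rann}$ and $\operatorname{lann}$ for right and left annihilators.

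The ring $Q$ is flat over $H$ on both sides, and so it is flat over $A$ on both sides by Theorem 2.2. Let $I$, $I'$ be right ideals of $A$, and let $a\in A$. Tensoring the map $I'\to A/I$, $x\mapsto ax+I$, with $Q$ and taking kernels gives
$$\{x\in I'\mid ax\in I\}\,Q=\{q\in I'Q\mid aq\in IQ\}.\tag{3.1}$$

Our aim is to find a unit of $Q$ in every right ideal $I$ of $A$ with $IQ=Q$. We start with two dimension estimates.

**Lemma 3.1.** *If $a$ is a row of length $n$ with entries in $H$ and $W$ is a finite-dimensional right coideal, then*
$$\dim(W\cap aQ^n)\le\dim aW^n .$$

*Proof.* We may assume that $W\ne0$. Let $0<\theta<1$, and let $M=Q\otimes V$ be the bimodule given by Proposition 1.3 for $R=N=Q$.

A regular element $s\in H$ acts injectively on the free $H$-module $H\otimes V$. Each element of $M$ has the form $mt^{-1}$ with $m\in H\otimes V$ and $t$ regular in $H$, so $s$ acts injectively on $M$. Since $M$ has finite length over $Q$, it follows that $sM=M$.

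Put $K_1=\{y\in W^n\mid ay=0\}$ and $K_2=W\cap aQ^n$. For each $x\in K_2$ there is a regular element $s\in H$ with $xs\in aH^n$, and then $xM=xsM\subset aM^n$. Thus $K_1M$ lies in the kernel and $K_2M$ in the image of the $Q$-linear map $a:M^n\to M$. Hence
$$n\,\ell(M)\ \ge\ \ell(K_1M)+\ell(K_2M)\ \ge\ \theta\,\frac{\dim K_1+\dim K_2}{\dim W}\,\ell(M).$$
Cancelling $\ell(M)$ and letting $\theta\to1$, we get $\dim K_2\le n\dim W-\dim K_1=\dim aW^n$. $\square$

**Lemma 3.2.** *For each nonzero $c\in H$ there is an integer $r$ such that $\dim W\le r\dim Wc$ for all finite-dimensional right coideals $W$.*

*Proof.* Write $\Delta(c)=\sum c_i\otimes d_i$ with the $d_i$ linearly independent. The $c_i$ span the right coideal $D$ generated by $c$. Choose an ideal $I$ of finite codimension $r$ modulo which the $d_i$ remain independent, and denote cosets of $I$ by a bar. Define
$$\varphi:W\to Wc\otimes H/I,\qquad\varphi(x)=\sum x_{(1)}c\otimes\overline{S^{-1}(x_{(2)})}.$$
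The transformation $g\otimes\overline h\mapsto\sum g_{(1)}\otimes\overline{hg_{(2)}}$ of $H\otimes H/I$ takes $\varphi(x)$ to $\sum xc_i\otimes\overline{d_i}$. So $\varphi(x)=0$ implies $xD=0$, and then $x=0$ by Lemma 1.1(iii). Thus $\varphi$ is injective. $\square$

**Lemma 3.3.** *Let $J$ be a two-sided ideal of $A$, and let $y\in A$. If $Jy=0$, then $(A\cap JQ)\,y=0$.*

*Proof.* Since $Q$ is Artinian, $JQ=aQ^n$ for some row $a$ with entries in $J$. Let $z\in A\cap JQ$ and $\delta>0$. Take $W\subset W'$ as in Lemma 1.2 for the set consisting of $z$ and the entries of $a$.

The space $E=aW^n+Wz$ is contained in $W'\cap JQ$, because $J$ is also a left ideal of $A$. By Lemma 3.1,
$$\dim E\le\dim a(W')^n\le\dim aW^n+n\delta\dim W .$$
Right multiplication by $y$ annihilates $aW^n\subset J$ and maps $E$ onto $Wzy$. Hence $\dim Wzy\le n\delta\dim W$. Here $\delta$ is arbitrary, and $n$ and $zy$ do not depend on it. So $zy=0$ by Lemma 3.2. $\square$

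**Lemma 3.4.** *Every right ideal $I$ of $A$ with $IQ=Q$ contains a unit of $Q$.*

*Proof.* For $u\in Q$ put $Z(u)=\bigcup_m\operatorname{rann}_Qu^m$. Choose $u\in I$ for which the right ideal $Z=Z(u)$ has the least length. Replacing $u$ with a power, we may assume by Fitting's lemma that
$$Z=\operatorname{rann}_Qu,\qquad Q=uQ\oplus Z.$$
Consider the right ideal $Y=I\cap Z$ of $A$. By (3.1) we have $YQ=Z$.

We check that $Y$ is nil. Let $v\in Y$, so that $vQ\subset Z$. Left multiplication by $u+v$ preserves $Z$ and acts on it as $v$ does. On $Q/Z$ it acts as $u$ does, hence injectively. It follows that $Z(u+v)\subset Z$, and equality holds by the choice of $u$. In particular $v\in Z(u+v)$, so $v^{m+1}=(u+v)^mv=0$ for some $m$. By (R3), applied in $Q$, the nil subring $Y$ is nilpotent.

Put $L=\operatorname{lann}_Au$. Then $J=LY$ is a two-sided ideal of $A$. Since $Lu=0$, we have
$$JQ=LZ=L(uQ+Z)=LQ\supset L .$$
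Lemma 3.3 now shows that, for $y\in A$,
$$LYy=0\quad\text{implies}\quad Ly=0 .$$
Let $Y_j$ be the span of products of $j$ elements of $Y$, with $Y_0=k$. We have $LY_j=0$ for large $j$, and $LY_{j+1}=0$ implies $LY_j=0$. Hence $L=0$.

By the left-hand version of (3.1), $\operatorname{lann}_Qu=QL=0$. In an Artinian ring an element with zero left annihilator is a unit. $\square$

**Theorem 3.5.** *The algebra $A$ has an Artinian classical quotient ring.*

*Proof.* A regular element $s$ of $A$ has $\operatorname{rann}_Qs=0$ by (3.1), so it is a unit of $Q$. Conversely, elements of $A$ invertible in $Q$ are regular in $A$.

Let $I$ be a right ideal of $A$, and let $a\in A\cap IQ$. By (3.1) the right ideal $\{x\in A\mid ax\in I\}$ generates $Q$. Lemma 3.4 therefore gives
$$at\in I\quad\text{for some regular element }t\in A.\tag{3.2}$$
If $I=sA$ with $s$ regular, then $IQ=Q$, and (3.2) is the right Ore condition. The left Ore condition holds by symmetry. So $A$ has a classical quotient ring $B$, and $B$ is a subring of $Q$.

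Let $E$ be a right ideal of $B$, and put $I=A\cap E$. Then $E=IB$ and $EQ=IQ$. By (3.2) each element of $A\cap EQ$ lies in $IB=E$, so $A\cap EQ=I$. Hence $E=(A\cap EQ)B$. Thus $E\mapsto EQ$ is an injective inclusion-preserving map from the right ideals of $B$ to those of $Q$, and $B$ is right Artinian. By symmetry it is also left Artinian. $\square$

## 4. Application to PI coideal subalgebras

Theorem 2.2, Proposition 2.3 and Theorem 3.5 together prove Theorem 0.3.

*Proof of Theorem 0.1.* The antipode of $H$ is bijective by (R2). Each finitely generated subalgebra of $A$ has polynomially bounded growth by (R1), so $A$ has subexponential growth. Parts (c), (a), (b) of Theorem 0.3 give (i), (ii), (iii), respectively. $\square$

*Proof of Corollary 0.2.* A residually finite-dimensional Noetherian Hopf algebra has bijective antipode [14, Th. 4.3]. By Sciandra's theorem [10, Th. 6.1] this is true of every Noetherian Hopf algebra. Now apply (R1) and parts (a), (b) of Theorem 0.3. $\square$

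Parts (a) and (b) involve no chain conditions, so we also obtain the following.

**Corollary 4.1.** *Let $H$ be a residually finite-dimensional Hopf algebra with bijective antipode. Suppose that $H$ is PI or has finite Gelfand–Kirillov dimension. Then, on both sides, $H$ is flat over every right coideal subalgebra and faithfully flat over every Hopf subalgebra.*

*Proof.* All subalgebras of $H$ have subexponential growth. $\square$

This confirms Conjecture 0.3 of [15] for residually finite-dimensional Hopf algebras with bijective antipode. The general case of that conjecture is not treated here.

**Remark.** Flatness over arbitrary right coideal subalgebras is raised as a question in the introduction of [17]. Some restriction on $A$ is necessary, even for Noetherian $H$. Put $\lambda=(3+\sqrt5)/2$, and let $G$ be the group of maps $t\mapsto\lambda^it+\mu$ with $i\in\mathbb Z$ and $\mu\in\mathbb Z[\lambda]$. This group is polycyclic, so $H=kG$ is Noetherian and residually finite dimensional. Since $\lambda>2$, the maps $x:t\mapsto\lambda t$ and $y:t\mapsto\lambda t+1$ generate a free monoid. Its span $A$ is a right coideal subalgebra. The row $(x,y)$ has zero kernel on $A^2$ but annihilates the column with entries $x^{-1},-y^{-1}$. Hence $H$ is not left $A$-flat.
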